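\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cU}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\lra}{\longrightarrow}

\title[Voisin sets and forms with constant periods]{On Voisin sets and forms with constant periods: a short proof of the Colombo--Naranjo--Pirola bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Voisin set $V_2(A)$ of a complex abelian variety $A$ is formed by the points $x$ for which $\{x\}-\{0_A\}$ has Pontryagin square zero in the rational Chow group. Colombo, Naranjo and Pirola proved that polarized abelian varieties of dimension $g\ge 3$ generated by a curve lying in $V_2$ depend on at most $2g-1$ moduli.

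We give a short and elementary proof. With $2g$ moduli one could move $A$ while keeping the periods of two holomorphic $1$-forms constant. The residue theorem then shows that the curves are locally isomorphic by maps preserving both forms, and this forces the whole period matrix to be constant.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Vo} Voisin attached to every complex abelian variety $A$ the sets
\[
 V_k(A)=\{x\in A \mid (\{x\}-\{0_A\})^{*k}=0 \text{ in } CH_0(A)_{\mathbb Q}\},
\]
where $*$ is the Pontryagin product and $\{x\}$ is the point $x$ viewed as a zero-cycle. They are countable unions of closed subvarieties. She proved that $\dim V_k(A)\le k-1$, and that $V_k(A)$ is countable when $A$ is very general of dimension at least $2k-1$.

Let $\cA_g^\delta$ be the moduli space of $g$-dimensional abelian varieties with polarization type $\delta$, and let $\mathcal V_{g,2}\subset \cA_g^\delta$ be the locus where $V_2$ has positive dimension. The purpose of this note is to give a simpler proof of the following theorem of Colombo, Naranjo and Pirola.

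\begin{thm}[{\cite[Theorem 1.1]{CNP}}]\label{main}
Let $g\ge 3$ and let $\cY\subset \mathcal V_{g,2}$ be an irreducible subvariety. Suppose that, for $y\in \cY$ very general, $V_2(A_y)$ contains a curve which generates $A_y$. Then $\dim \cY\le 2g-1$.
\end{thm}

As observed in \cite{CNP}, hyperelliptic Jacobians attain the bound, because a hyperelliptic curve embedded by means of a Weierstrass point lies in $V_2$ of its Jacobian. The case of abelian varieties generated by a hyperelliptic curve had been treated by Naranjo and Pirola \cite[Theorem 1.4]{NP}. More recently Voisin \cite{Vo26} showed that $V_2(A)$ consists of torsion points when $A$ is very general of dimension at least $4$.

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{CNP}, which is infinitesimal. It selects a pencil of $1$-forms with minimal base locus \cite[Lemma 3.1]{NP} and a first order deformation killing this pencil. The associated adjoint form is shown to vanish by means of a Dolbeault cycle class and the theorem of Bloch and Srinivas \cite{BS}. Finally, the adjoint theorem of Collino and Pirola \cite[Theorem 1.1.8]{CP} turns this vanishing into the splitting of an extension, which gives a contradiction.

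We keep two ideas from these works. The first, from \cite{NP}, is that two $1$-forms impose $2g-1$ conditions. The second, from \cite{CNP}, is to let the cycle $\{x\}+\{-x\}-2\{0_A\}$ act on their wedge product in the manner of Mumford \cite{Mu}. We impose the conditions on the period matrix itself, rather than on a tangent vector. The two forms then become closed holomorphic forms on the total space of a family over a disc, and the required vanishing is the residue theorem. Moreover, we choose one of the forms with periods linearly independent over $\mathbb Q$, so that the proof can end with a direct comparison of periods (Proposition \ref{recover}). In this way cycle classes, Kodaira--Spencer classes, base loci and the adjoint theorem all disappear, and only textbook facts are used.

Some related ideas should also be credited. Loci in the Siegel space where one form has constant periods occur in \cite{ACZ}. Deformations of curves preserving the periods of two forms are studied by D\'eev \cite{De}, who shows that the periods of a generic pair locally determine a curve inside the hyperelliptic locus. Our use of two closed forms with zero wedge product goes back to Castelnuovo and de Franchis; see \cite{GST} and \cite{PT} for families of curves and for the link with adjoint forms. None of these results is needed below.

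Section 2 fixes the notation and carries out the routine step of putting the curves and the rational equivalences in families. The argument proper is in Section 3, where the wedge product is shown to vanish, and in Section 4, where the period matrix is recovered.

\section{Preliminaries on $V_2$ and on families of abelian varieties}

\subsection{Notation}

Translating $(\{x\}-\{0_A\})^{*2}=\{2x\}-2\{x\}+\{0_A\}$ by $-x$, we see that $x\in V_2(A)$ if and only if
\begin{equation}\label{V2}
 \{x\}+\{-x\}-2\{0_A\}=0 \quad\text{in } CH_0(A)_{\mathbb Q}.
\end{equation}

Let $f:C\to A$ be a morphism from a smooth connected projective curve. We say that $C$ \emph{generates} $A$ if the induced map $JC\to A$ is onto or, equivalently, if $f^*$ is injective on holomorphic $1$-forms. As in \cite{CNP}, the curve in Theorem \ref{main} is irreducible, and the hypothesis is that its normalization generates $A_y$ in this sense. A \emph{family of curves} is a proper holomorphic submersion with fibres of dimension one.

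We regard $\delta$ as a diagonal matrix. For $\tau$ in the Siegel space $\bH_g$ of symmetric $g\times g$ matrices with positive definite imaginary part, put
\[
 \Lambda_\tau=\delta\bZ^g+\tau\bZ^g,\qquad A_\tau=\bC^g/\Lambda_\tau .
\]
These are the fibres of the family $\cA\to \bH_g$, the quotient of $\bC^g\times \bH_g$ by the maps
\begin{equation}\label{action}
 (z,\tau)\longmapsto (z+\delta m+\tau n,\tau),\qquad m,n\in \bZ^g .
\end{equation}
Adding a level structure gives a finite cover of $\cA_g^\delta$ which carries an algebraic universal family, locally isomorphic in the analytic topology to $\cA\to\bH_g$ (see \cite[Chapter 8]{BL} and \cite[Chapter 7]{GIT}). Linear forms on $\bC^g$ are written as row vectors, and base change is indicated by a subscript.

\subsection{Spreading out}

The next lemma is the usual generic point argument (compare \cite{BS}).

\begin{lem}\label{spread}
Under the hypothesis of Theorem \ref{main} there exist:
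\begin{enumerate}
\item[a)] a locally closed complex submanifold $\cU\subset \bH_g$ with $\dim \cU=\dim\cY$, a family of connected curves $\cC\to \cU$, and a holomorphic map $f:\cC\to\cA_{\cU}$ over $\cU$, such that every fibre $C_\tau$ generates $A_\tau$;
\item[b)] a non-empty open set $W\subset \cC$, a family of possibly disconnected curves $\cD\to W$ with finitely many disjoint sections $\sigma_j$, a meromorphic function $\varphi$ on $\cD$ with divisor $\sum_j e_j\,\sigma_j(W)$, a holomorphic map $\nu:\cD\to \cA_{\cU}$ over $\cU$, and an integer $N>0$, such that
\begin{equation}\label{relation}
 \sum_j e_j\{\nu\circ\sigma_j\}=N\big(\{f\}+\{-f\}-2\{0\}\big)
\end{equation}
as formal sums of maps $W\to \cA_{\cU}$.
\end{enumerate}
\end{lem}

\begin{proof}
After passing to a finite cover and shrinking, $\cY$ is smooth and carries the universal family. Both are defined over a countable algebraically closed field $F\subset\bC$, and a very general $y\in \cY$ is a generic point over $F$. Let $f:C\to A_y$ be the normalization of a generating curve in $V_2(A_y)$. It is defined over a finitely generated extension $K\subset \bC$ of $F(y)$. Take $x\in C$ generic over $K$.

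By (\ref{V2}) and the definition of rational equivalence, there are an integer $N>0$, a smooth projective, possibly disconnected, curve $D$, a morphism $\nu:D\to A_y$, and a rational function $\varphi$ on $D$ with divisor $\sum_j e_jp_j$, the points $p_j$ being distinct, such that
\[
 \sum_j e_j\{\nu(p_j)\}=N\big(\{f(x)\}+\{-f(x)\}-2\{0\}\big)
\]
as formal sums of points. All these data, including each $p_j$, are defined over a finitely generated extension $L$ of $K(x)$.

The fields $L\supset K(x)\supset K\supset F(y)$ are the function fields of a chain of dominant morphisms of $F$-varieties
\[
 T\lra \cC\lra B\lra \cY,
\]
where $\cC\to B$ is a smooth projective model of $C$. After shrinking $B$ and $T$, these morphisms are smooth, $f$ extends over $B$ with every fibre generating, and $D,\nu,\varphi,p_j$ extend over $T$ with the properties listed in b). Now pick a complex point of $T$. Through this point and its image in $B$, choose local holomorphic sections of the submersions $T\to \cC$ and $B\to\cY$. Identify the domain of the second section, taken small enough, with a submanifold $\cU$ of $\bH_g$. Pulling back by the two sections gives a) and b).
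\end{proof}

\section{Forms with constant periods and the action of zero-cycles}

Suppose from now on that Theorem \ref{main} fails, so that $\dim\cU\ge 2g$ in Lemma \ref{spread}. Fix a point $\tau_0\in\cU$ in the image of $W$. Choose a linear form $a$ on $\bC^g$ which is \emph{injective on} $\Lambda_{\tau_0}$; this only requires $a$ to avoid countably many hyperplanes. Let $b$ be any linear form not proportional to $a$.

The symmetric matrices $\xi$ with $a\xi=b\xi=0$ are the symmetric bilinear forms on a vector space of dimension $g-2$. Among all symmetric matrices they have codimension
\[
 \binom{g+1}{2}-\binom{g-1}{2}=2g-1 .
\]
Hence the analytic set $\{\tau\in\cU\mid a\tau=a\tau_0,\ b\tau=b\tau_0\}$ is defined by $2g-1$ equations, and has positive dimension at $\tau_0$. So there is a \emph{non-constant} holomorphic map $s\mapsto\tau_s$ from a disc $\Delta$ to $\cU$, sending $0$ to $\tau_0$, with
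\begin{equation}\label{constant}
 a\tau_s=a\tau_0,\qquad b\tau_s=b\tau_0\qquad\text{for all } s\in \Delta .
\end{equation}

We pull back all the data of Lemma \ref{spread} to $\Delta$, keeping the names of the maps, and we write $C_s$ for the curve over $s$. Thus $W_\Delta$ is an open subset of the smooth surface $\cC_\Delta$, and it meets $C_0$. By (\ref{constant}), the maps (\ref{action}) change the functions $az$ and $bz$ on $\bC^g\times\Delta$ by additive constants. Therefore
\[
 \alpha=a\,dz,\qquad \beta=b\,dz
\]
are closed holomorphic $1$-forms on the \emph{total space} $\cA_\Delta$.

To make (\ref{relation}) act on $\alpha\wedge\beta$ we use an elementary version of Mumford's theorem \cite{Mu}.

\begin{lem}\label{residue}
Let $X\to S$ be a family of curves over a smooth complex surface, with finitely many disjoint sections $\sigma_j$. Assume that $\sum_j e_j\,\sigma_j(S)$ is the divisor of a meromorphic function $\varphi$. Then $\sum_j e_j\,\sigma_j^*\Omega=0$ for every holomorphic $2$-form $\Omega$ on $X$.
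\end{lem}

\begin{proof}
Let $u,v$ be local coordinates on $S$, and define a relative meromorphic $1$-form $\eta$ by
\[
 \frac{d\varphi}{\varphi}\wedge\Omega=\eta\wedge du\wedge dv .
\]
It is holomorphic away from the sections. Near a point of $\sigma_j(S)$ take coordinates $(t,u,v)$ in which this section is $t=0$, and let $r(t,u,v)$ be the coefficient of $du\wedge dv$ in $\Omega$. Then $\sigma_j^*\Omega=r(0,u,v)\,du\wedge dv$. Since $d\varphi/\varphi-e_j\,dt/t$ is holomorphic, the restriction of $\eta$ to the fibre over $(u,v)$ has residue $e_j\,r(0,u,v)$ at $t=0$. The residues on a compact fibre add up to zero.
\end{proof}

\begin{prop}\label{wedge}
We have $f^*\alpha\wedge f^*\beta=0$ on $W_\Delta$.
\end{prop}

\begin{proof}
The form $\alpha\wedge\beta$ is invariant under $z\mapsto -z$, and its pull-back by the zero section vanishes. So (\ref{relation}) and Lemma \ref{residue}, applied to $\cD_\Delta\to W_\Delta$, give
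\[
 2N f^*(\alpha\wedge\beta)=\sum_j e_j\,\sigma_j^*\nu^*(\alpha\wedge\beta)=0. \qedhere
\]
\end{proof}

\section{Recovering the period matrix and end of the proof}

We now show that the periods of $a\,dz$, together with the restrictions of the two forms to a small piece of a generating curve, determine the period matrix.

\begin{prop}\label{recover}
Let $\tau,\tau'\in\bH_g$, and let $a,b$ be independent linear forms on $\bC^g$ such that $a$ is injective on $\Lambda_\tau$ and $a\tau=a\tau'$. Put $\alpha=a\,dz$ and $\beta=b\,dz$ on both $A_\tau$ and $A_{\tau'}$. Let $f:C\to A_\tau$ and $f':C'\to A_{\tau'}$ be morphisms from smooth connected projective curves, with $C$ generating $A_\tau$. Assume that there is a biholomorphism $\psi$ from a disc in $C$ onto a disc in $C'$ such that, on the first disc,
\[
 (f'\circ\psi)^*\alpha=f^*\alpha,\qquad (f'\circ\psi)^*\beta=f^*\beta .
\]
Then $\tau=\tau'$.
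\end{prop}

\begin{proof}
Since $C$ generates $A_\tau$, the ratio $h=f^*\beta/f^*\alpha$ is a non-constant rational function on $C$. By the assumption on $\psi$, the corresponding ratio $h'$ on $C'$ is well defined and $h'\circ\psi=h$. Hence the graph of $\psi$ lies in an irreducible component of the projective curve
\[
 \{(x,x')\in C\times C'\mid h(x)=h'(x')\}.
\]
Let $\Gamma$ be the normalization of this component, and let $p:\Gamma\to A_\tau$ and $q:\Gamma\to A_{\tau'}$ be the maps induced by $f$ and $f'$. The equality $p^*\alpha=q^*\alpha$ holds on a non-empty open set lying over the graph of $\psi$, and so on all of $\Gamma$.

Let $P,Q:H_1(\Gamma,\bR)=T_0J\Gamma\to\bC^g$ be the differentials of the induced homomorphisms from $J\Gamma$. They are $\bC$-linear, and are given by integrating $p^*dz$ and $q^*dz$. Thus $aP=aQ$. Moreover $P$ is onto, because $\Gamma$ dominates $C$. For $\gamma\in H_1(\Gamma,\bZ)$ write
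\[
 P\gamma=\delta m+\tau n,\qquad Q\gamma=\delta m'+\tau'n'
\]
with $m,n,m',n'\in\bZ^g$. From $aP=aQ$ and $a\tau'=a\tau$ we get
\[
 a(\delta m+\tau n)=a(\delta m'+\tau n').
\]
As $a$ is injective on $\Lambda_\tau$, this gives $m=m'$ and $n=n'$. In other words $Q=R\circ P$, where $R:\bC^g\to\bC^g$ is the $\bR$-linear map
\[
 R(\delta u+\tau v)=\delta u+\tau' v,\qquad u,v\in\bR^g .
\]
Since $P$ and $Q$ are $\bC$-linear and $P$ is onto, $R$ is $\bC$-linear. It fixes $\bR^g$ pointwise, so it is the identity. Hence $\tau=\tau'$.
\end{proof}

\vskip 3mm
\noindent\textbf{End of the proof of Theorem \ref{main}.}
We return to the family over $\Delta$ constructed in Section 3. Since $C_0$ generates $A_{\tau_0}$, the restriction of $f^*\alpha$ to $C_0$ is non-zero at some point of $W_\Delta\cap C_0$. Near this point write the closed form $f^*\alpha$ as $dw$. Then $(s,w)$ are coordinates on a small bidisc in $W_\Delta$. By Proposition \ref{wedge} we have $f^*\beta=h\,dw$ for a holomorphic function $h$, and $h$ does not depend on $s$ because $f^*\beta$ is closed. Thus
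\[
 f^*\alpha=dw,\qquad f^*\beta=h(w)\,dw .
\]
For every small $s$, the map $(0,w)\mapsto(s,w)$ is therefore a biholomorphism from a disc in $C_0$ onto a disc in $C_s$ which preserves both forms. By (\ref{constant}) and the choice of $a$, Proposition \ref{recover} applies and gives $\tau_s=\tau_0$. This is a contradiction, since $s\mapsto\tau_s$ is holomorphic and non-constant. \qed

\vskip 3mm
\begin{rem}
The arguments of Pirola \cite{Pi} and Voisin \cite{Vo} for very general abelian varieties specialize to families with a fixed quotient abelian variety, in which the image of the curve cannot move. An arbitrary subvariety $\cY$ need not contain such a family. The disc $\Delta$ serves as a substitute. By (\ref{constant}), all the $A_{\tau_s}$ map onto the same group $\bC^2/(a,b)(\Lambda_{\tau_0})$. This group is not Hausdorff, but the projection to $\bC^2$ is defined locally, and Proposition \ref{wedge} says that the projected germ of $C_s$ does not move.
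\end{rem}

\end{document}
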